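\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\na}{\nabla}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\epsilon}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Hess}{Hess}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}

\title{Rigidity of cylinders at infinity in Ricci shrinkers\\ with nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a splitting theorem at infinity for Ricci shrinkers. Suppose that the Ricci curvature is nonnegative on one end. If this end has a flat blow-down of dimension at least two, or if its fundamental group is infinite, then the shrinker is a finite quotient of the product of a closed shrinker and a Euclidean space. No upper curvature bound and no rate of convergence are assumed, and the closed factor is arbitrary. In dimension four, a noncompact shrinker with nonnegative Ricci curvature is therefore covered by $S^2\times\R^2$ unless all of its ends are spherical.
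\end{abstract}

\tableofcontents

\section{Introduction}

A Ricci shrinker $(M^n,g,f)$ consists of a complete connected Riemannian manifold and a smooth function $f$ with
\begin{align}\label{E101}
Rc+\Hess f=\frac12 g,\qquad R+|\na f|^2=f.
\end{align}
Shrinkers model the singularities of the Ricci flow. The basic noncompact examples are the generalized cylinders $N\times\R^d$, where $N$ is a closed shrinker or a point.

One may try to recognize a cylinder either from its center or from infinity. The first problem is now well understood. Li--Wang \cite{LW24} proved that a shrinker which is close to $S^{n-1}\times\R$ around a minimum point of $f$ is isometric to it. Colding--Minicozzi \cite{CM25} proved this for all round cylinders, and Bamler--Lai \cite{BL26} found another proof. Li--Zhang \cite{LZ23} and Fang--Li \cite{FL26} extended it to cylinders over rigid Einstein manifolds.

The second problem is much less settled. Kotschwar--Wang \cite{KW24} proved rigidity when an end agrees with a round cylinder to infinite order. Some hypothesis beyond the shape of the end is needed, since the shrinker of Bamler--Cifarelli--Conlon--Deruelle \cite{BCCD24} has an end modeled on $S^2\times\R^2$ and is not a product. A natural hypothesis is $Rc\ge0$. Indeed, Munteanu--Wang \cite{MW17} proved that every shrinker with nonnegative sectional curvature is a finite quotient of a generalized cylinder, and it is a well-known question whether nonnegative Ricci curvature is enough. Under this weaker condition, Carrillo--Ni \cite{CN09} showed that the asymptotic volume ratio vanishes unless the shrinker is flat. Wu--Wu \cite{WW25} characterized the four-dimensional cylinders under additional curvature inequalities. For related results on shrinkers of constant scalar curvature and on K\"ahler shrinkers, see \cite{LQW26} and \cite{XZ26}.

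In this paper we show that, for $d\ge2$, one end with nonnegative Ricci curvature suffices to recognize the cylinder. We will see in Section~3 that such an end has a neighborhood $E\cong\Sigma\times[0,\infty)$, with $\Sigma$ closed and connected, and we identify the end with $E$. We will also see that $(E,\lambda^{-2}g)$ has a pointed Gromov--Hausdorff limit as $\lambda\to\infty$, which we call the \emph{blow-down} of $E$. A \emph{flat cone} of dimension $d\ge2$ is the metric cone over a circle of any length if $d=2$, and over a spherical space form $S^{d-1}/\Gamma$ if $d\ge3$.

\begin{thm}[Main Theorem]\label{T100}
Let $(M^n,g,f)$ be a Ricci shrinker with an end $E$ on which $Rc\ge0$. Suppose that one of the following holds.
\begin{itemize}
\item[(a).] The blow-down of $E$ is a flat cone of dimension $d\ge2$.
\item[(b).] The fundamental group of $E$ is infinite.
\item[(c).] Every sequence $x_i\to\infty$ in $E$ has a subsequence along which $(M,g,x_i)$ converges smoothly to a manifold whose universal cover is the product of a closed manifold and $\R^2$.
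\end{itemize}
Then $(M,g)$ is a finite quotient of a generalized cylinder $N\times\R^d$, where $d=2$ in cases \emph{(b)} and \emph{(c)}.
\end{thm}

In cases (a) and (b) we do not assume that the curvature, or even the scalar curvature, is bounded above. The factor $N$ need not be Einstein, stable or rigid. Case (b) is purely topological. It implies, for example, that a shrinker with $Rc\ge0$ on the smooth manifold $S^{n-2}\times\R^2$ is a Riemannian product, although this manifold carries complete metrics of positive Ricci curvature for $n\ge4$. The example in \cite{BCCD24} shows that the sign of $Rc$ cannot be dropped.

Theorem~\ref{T100} follows from a splitting theorem. To each connected covering $\hat E\to E$ we attach a geodesic space $\hat Y$, its \emph{link}, which is the limit of the rescaled level sets of $f$ in $\hat E$ (Definition~\ref{D301}). The link of the trivial covering is the cross section of the blow-down.

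\begin{thm}[Splitting from infinity]\label{T101}
Let $(M^n,g,f)$ be a Ricci shrinker with an end $E$ on which $Rc\ge0$. If the link of some connected covering of $E$ has diameter at least $\pi$, then the universal cover of $M$ splits off a line.
\end{thm}

The Cheeger--Gromoll theorem \cite{CG71} does not apply here. We are given only a line in a cone at infinity. Moreover, this cone belongs to a covering of the end, which in general does not extend to a covering of $M$.

\begin{proof}[Outline of the proof of Theorem~\ref{T101}]
There are four steps. Put $r=2\sqrt f$ and $\LL=\Delta_f+\frac12$.

\textit{Step 1. The end is conical at large scales.} Minimizing geodesics from the base point shadow the flow lines of $\na f$, with a summable error. Since $Rc\ge0$, the rescaled flow does not increase lengths. Together these facts give the link, and they replace an upper curvature bound.

\textit{Step 2. The link of a covering is proper.} The level sets collapse after rescaling, so we must rule out that an infinite covering becomes bounded in the limit. We do this by showing that two rays separate at an almost linear rate.

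\textit{Step 3. Busemann functions are subsolutions.} The potential $f$ singles out an additive normalization of each Busemann function $b$. With this normalization $\LL b\ge0$, and $b$ lies below the corresponding Busemann function of the cone.

\textit{Step 4. A Hopf lemma at infinity.} For two directions at distance $\pi$, the function $\beta=-(b_++b_-)$ is a nonnegative supersolution of $\LL$, and $\beta=o(r)$ in a middle direction. A positive supersolution must grow linearly. Hence $\beta$ vanishes, and $\na b_+$ is parallel on an open set.
\end{proof}

The use of two Busemann functions goes back to \cite{CG71}. Step~3 is a self-similar form of Perelman's distance estimate \cite[Lemma 8.3]{Pe1}. Step~4 is a localized variant of the barrier argument of Chow--Lu--Yang \cite{CLY11}, which was also used in \cite{MW17}. Tangent spaces at infinity of four-dimensional shrinkers with bounded scalar curvature were studied in \cite{LZ26}.

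In dimension four we obtain the following.

\begin{cor}\label{C102}
Let $(M^4,g,f)$ be a noncompact Ricci shrinker with $Rc\ge0$ outside a compact set. Suppose that it is not a finite quotient of $S^2\times\R^2$.
\begin{itemize}
\item[(i).] Every end is diffeomorphic to $(S^3/\Gamma)\times[0,\infty)$ for some $\Gamma$.
\item[(ii).] If $R$ is bounded, then either $M$ is flat or every end is smoothly asymptotic to a round cylinder $(S^3/\Gamma)\times\R$. In particular, $M$ is flat if $\sup R<\frac32$.
\end{itemize}
\end{cor}

These results do not answer the general question about $Rc\ge0$. They say nothing about a single end modeled on $N\times\R$. We return to this in Section~6.

The paper is organized as follows. Section~2 collects standard facts and two estimates along geodesics. Section~3 carries out Steps~1 and~2. Section~4 carries out Steps~3 and~4 and proves Theorem~\ref{T101}. Section~5 proves Theorem~\ref{T100} and Corollary~\ref{C102}. Section~6 describes what remains open.

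\section{Preliminaries}

Let $(M^n,g,f)$ be a Ricci shrinker with $n\ge2$. By \cite{Ch09} we have $R\ge0$, and $R>0$ unless $M$ is the flat $\R^n$. With $\Delta_f=\Delta-\la\na f,\na\cdot\ra$, the equations \eqref{E101} give
\begin{align}\label{E201}
\Delta_ff=\frac n2-f,\qquad \na R=2Rc(\na f).
\end{align}
The function $r=2\sqrt f$ is $1$-Lipschitz, since
\begin{align}\label{E202}
|\na r|^2=1-4R/r^2.
\end{align}
By \cite{CZ10,HM11}, $f$ has a minimum point $p$, and
\begin{align}\label{E203}
|r-d(p,\cdot)|\le5n.
\end{align}
The group $\pi_1(M)$ is finite by \cite{Wy08}. The vector field $\na f$ is complete, and we write $\Phi_\lambda$ for its flow at time $2\log\lambda$. On the Gaussian shrinker, $\Phi_\lambda$ is the dilation by $\lambda$. Unless stated otherwise, constants $C$ depend only on the shrinker and the chosen end.

\begin{lem}\label{L201}
Let $\sigma:[0,L]\to X$ be a unit speed minimizing geodesic in the interior of a Riemannian $n$-manifold $X$, and put $m(s)=\min\{s,L-s\}$. Suppose that $K\ge1$ and that $Rc(\dot\sigma,\dot\sigma)\le K$ where $m\le K^{-1/2}$. Then
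\begin{align}\label{E204}
\int_0^LRc(\dot\sigma,\dot\sigma)\,ds\le2n\sqrt K.
\end{align}
If $L\ge2$, then also
\begin{align}\label{E205}
\int_0^Lm\,Rc(\dot\sigma,\dot\sigma)\,ds\le C(n)\log(KL).
\end{align}
\end{lem}

\begin{proof}
The second variation formula gives $\int\eta^2Rc(\dot\sigma,\dot\sigma)\le(n-1)\int\dot\eta^2$ for every Lipschitz $\eta$ vanishing at the endpoints. For $\eta=\min\{\sqrt Km,1\}$, both $\int\dot\eta^2$ and $\int(1-\eta^2)Rc(\dot\sigma,\dot\sigma)$ are at most $2\sqrt K$. This proves \eqref{E204}. For $\eta=\min\{K^{1/4}m,\sqrt m\}$ we have
\begin{align*}
\int\dot\eta^2=2+\frac12\log\frac{L\sqrt K}2,\qquad \int(m-\eta^2)Rc(\dot\sigma,\dot\sigma)\le1,
\end{align*}
which proves \eqref{E205}.
\end{proof}

\begin{lem}\label{L202}
Let $c:[0,T]\to M$ be a unit speed minimizing geodesic with $c(0)=p$. For $1\le a\le T$,
\begin{align}\label{E206}
\int_a^T\Big|\dot c-\frac2t\na f\Big|\,\frac{dt}t\le\frac C{\sqrt a}.
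\end{align}
\end{lem}

\begin{proof}
Since $|\na r|\le1$, we have $|\dot c-\na r|^2\le2\big(1-(r\circ c)'\big)$. By \eqref{E203}, the integral of the right-hand side over $[0,T]$ is at most $C$. Since $2\na f=r\na r$, \eqref{E203} also gives
\begin{align*}
\Big|\dot c-\frac2t\na f\Big|\le|\dot c-\na r|+\frac{5n}t.
\end{align*}
Now apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{lem}\label{L203}
If a nonempty open subset of $M$ carries a nonzero parallel vector field, then the universal cover $\tilde M$ splits off a line.
\end{lem}

\begin{proof}
The metric is a time slice of a Ricci flow, so it is real analytic \cite{Ko13}. The restricted holonomy group of an analytic metric equals its local holonomy group \cite[Chapter II, \S10]{KN63}. Hence the holonomy of $\tilde M$ fixes a nonzero vector, and the de Rham decomposition theorem applies.
\end{proof}

If $\tilde M=N\times\R^j$ is a Riemannian product, then \eqref{E101} shows that $N$ is a shrinker and that $f=f_N+|z|^2/4$, after a translation of the coordinate $z\in\R^j$.

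\section{Estimates on the end}

Let $\Omega$ be an unbounded connected component of $\{r>r_*\}$ on which $Rc\ge0$. We allow $r_*<0$, in which case $\Omega=M$. For $\lambda\ge1$ the map $\Phi_\lambda$ sends $\Omega$ into itself. Since $\Hess f\le g/2$ on $\Omega$,
\begin{align}\label{E301}
\Phi_\lambda^*g\le\lambda^2g\quad\text{on }\Omega.
\end{align}
Along a flow line of $\na f$ we have $\dot f=f-R\le f$. Therefore $\lambda^{-1}r\circ\Phi_\lambda$ is nonincreasing in $\lambda$, and we can define
\begin{align*}
\rho=\lim_{\lambda\to\infty}\lambda^{-1}r\circ\Phi_\lambda.
\end{align*}
By \eqref{E301}, $\rho$ is $1$-Lipschitz along curves in $\Omega$. It satisfies
\begin{align}\label{E302}
\rho\circ\Phi_\lambda=\lambda\rho,\qquad \rho^2\le r^2-4R.
\end{align}
To see the inequality, note that $R$ is nondecreasing along the flow line of $x$ by \eqref{E201}. Thus $\dot f\le f-R(x)$, and $f(\Phi_\lambda x)\le R(x)+\lambda^2(f(x)-R(x))$.

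\begin{lem}[Shadowing]\label{L301}
Let $c:[0,T]\to M$ be a unit speed minimizing geodesic from $p$ to a point of $\Omega$, and let $|r_*|+5n<a\le T$. Then the curve
\begin{align*}
\zeta(t)=\Phi_{T/t}(c(t)),\qquad a\le t\le T,
\end{align*}
joins $\Phi_{T/a}(c(a))$ to $c(T)$ in $\Omega\cap\{r\ge a-5n\}$, and its length is at most $CT/\sqrt a$.
\end{lem}

\begin{proof}
By \eqref{E203}, $c([a,T])$ lies in $\Omega\cap\{r\ge a-5n\}$, and this set is forward invariant. Moreover, $\dot\zeta=d\Phi_{T/t}(\dot c-\frac2t\na f)$. The bound follows from \eqref{E301} and \eqref{E206}.
\end{proof}

\begin{prop}\label{P302}
We have $\rho/r\to1$ at infinity in $\Omega$. If $c$ is a ray from $p$ which ends in $\Omega$, then for large $t$,
\begin{align}\label{E303}
0\le Rc\le Ct^{3/2}g\quad\text{on }B(c(t),1).
\end{align}
\end{prop}

\begin{proof}
Fix a large $a$. For $q\in\Omega$ with $T=d(p,q)\ge a$, take a minimizing geodesic $c$ from $p$ to $q$ and put $\lambda=T/a$. Lemma~\ref{L301} and \eqref{E302} give
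\begin{align*}
0\le\frac{(r-\rho)(q)}T\le\frac1a\big(\lambda^{-1}r\circ\Phi_\lambda-\rho\big)(c(a))+\frac C{\sqrt a}.
\end{align*}
The point $c(a)$ lies in the compact set $\Omega\cap\{d(p,\cdot)=a\}$. By Dini's theorem, the first term on the right tends to zero uniformly as $T\to\infty$. Letting $a\to\infty$ proves that $\rho/r\to1$.

For a ray, Lemma~\ref{L301} gives $r(\Phi_{T/t}(c(t)))\ge T-5n-CT/\sqrt t$ for all $T\ge t$. Hence $\rho(c(t))\ge t-C\sqrt t$, and $r-\rho\le C\sqrt t$ on $B(c(t),1)$. By \eqref{E302}, $R\le Ct^{3/2}$ on this ball. Since $0\le Rc\le Rg$, this proves \eqref{E303}.
\end{proof}

\subsection*{The link}

Choose $r_0>\max\{r_*,2n\}$ such that $\rho\ge r/2$ on $\Omega\cap\{r\ge r_0\}$. By \eqref{E202} and \eqref{E302}, $|\na r|\ge\rho/r\ge1/2$ there. Let $E$ be a connected component of $\Omega\cap\{r\ge r_0\}$. The flow lines of $\na f$ identify $E$ with $\Sigma\times[r_0,\infty)$, where $\Sigma$ is closed and connected and the second coordinate is $r$. Every end of $M$ on which $Rc\ge0$ has a neighborhood of this form. We are free to increase $r_0$.

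Let $\hat E=\hat\Sigma\times[r_0,\infty)$ be a connected covering of $E$. We lift $g$, $f$, $r$, $\rho$ and the maps $\Phi_\lambda$, $\lambda\ge1$, to it. From now on, $d$ denotes the intrinsic distance of $\hat E$, except in the expression $d(p,\cdot)$. Closed bounded subsets of $\hat E$ are compact. We can write
\begin{align}\label{E304}
g=\alpha^2dr^2+\rho^2\gamma_r,\qquad 1\le\alpha\le r/\rho,
\end{align}
where each $\gamma_r$ is a complete continuous Riemannian metric on $\hat\Sigma$.

The metrics $\gamma_r$ are nonincreasing in $r$. Indeed, along the vector field $\na f/|\na f|^2$, the derivative of the induced metric on the level sets is
\begin{align*}
\frac{2\Hess f}{|\na f|^2}\le\frac g{|\na f|^2},
\end{align*}
while the derivative of $\log\rho^2$ is $|\na f|^{-2}$ by \eqref{E302}.

\begin{defn}[Link]\label{D301}
Let $\delta=\lim_{r\to\infty}d_{\gamma_r}$, a continuous pseudometric on $\hat\Sigma$. The \textbf{link} $\hat Y$ of $\hat E$ is the associated metric space. We write $Y$ when $\hat E=E$. For points of $\hat E$, we evaluate $\delta$ at their projections to $\hat\Sigma$.
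\end{defn}

By Dini's theorem, $d_{\gamma_r}\to\delta$ uniformly on compact sets. Put
\begin{align*}
D(a,b,\theta)=\big(a^2+b^2-2ab\cos\min\{\theta,\pi\}\big)^{1/2}.
\end{align*}

\begin{lem}\label{L303}
For all $x,x'\in\hat E$,
\begin{align}\label{E305}
d(x,x')\ge D\big(\rho(x),\rho(x'),\delta(x,x')\big).
\end{align}
For every compact $K\subset\hat\Sigma$ and every $\ep>0$ there is $C_{K,\ep}$ such that, for $x,x'\in K\times[r_0,\infty)$,
\begin{align}\label{E306}
d(x,x')\le D\big(r(x),r(x'),\delta(x,x')\big)+\ep\big(r(x)+r(x')\big)+C_{K,\ep}.
\end{align}
\end{lem}

\begin{proof}
Let $\sigma$ be a curve from $x$ to $x'$, and fix $\ep>0$. By \eqref{E304} and Proposition~\ref{P302}, for large $\lambda$ we have $g\ge(1-\ep)^2(dr^2+r^2\gamma_a)$ along $\Phi_\lambda\circ\sigma$, where $a$ is the maximum of $r$ on this curve. The right-hand side is a cone metric, and $d_{\gamma_a}\ge\delta$. By \eqref{E301},
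\begin{align*}
\operatorname{Length}(\sigma)\ge(1-\ep)\lambda^{-1}D\big(r(\Phi_\lambda x),r(\Phi_\lambda x'),\delta(x,x')\big).
\end{align*}
Letting $\lambda\to\infty$ and then $\ep\to0$ proves \eqref{E305}.

For \eqref{E306}, choose $a$ such that $d_{\gamma_a}\le\delta+\ep$ on $K\times K$ and $g\le(1+\ep)^2(dr^2+r^2\gamma_a)$ on $\{r\ge a\}$. Since $K\times[r_0,a]$ is compact, we may assume $r(x),r(x')\ge a$. Join the two points by a shortest path in the cone over $(\hat\Sigma,\gamma_a)$. If this path enters $\{r<a\}$, replace that portion by a path in $\{r=a\}$ of cone length at most $a\diam_{\gamma_a}K$. This proves \eqref{E306}, after renaming $\ep$.
\end{proof}

When $\hat\Sigma$ is compact, Lemma~\ref{L303} and Proposition~\ref{P302} show that the blow-down of $\hat E$ exists and is the metric cone $C(\hat Y)$.

\subsection*{Rays and properness}

Fix a large constant $a_0>r_0+5n$. A \emph{lifted ray} is a lift $c:[a_0,\infty)\to\hat E$ of the corresponding part of a ray from $p$ which ends in $E$. The curve $\zeta$ in Lemma~\ref{L301} lifts by the same formula, so
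\begin{align}\label{E307}
d\big(\Phi_\lambda(c(t)),c(\lambda t)\big)\le C\lambda\sqrt t\qquad\text{for }t\ge a_0,\ \lambda\ge1.
\end{align}
The estimates \eqref{E206} and \eqref{E303} also hold along lifted rays.

\begin{lem}\label{L304}
Suppose that the closed $\delta$-balls in $\hat\Sigma$ are compact. Then for every $z\in\hat\Sigma$ there is a lifted ray $c$ with $\delta(c(t),z)\le C/\sqrt t$ for all $t\ge a_0$.
\end{lem}

\begin{proof}
Let $q_i=(z,i)$. Take a minimizing geodesic in $M$ from $p$ to the image of $q_i$, and lift its last part to a geodesic $c_i:[a_0,T_i]\to\hat E$ ending at $q_i$. By Lemma~\ref{L301}, the points $q_i$ and $\Phi_{T_i/t}(c_i(t))$ are at distance at most $CT_i/\sqrt t$. At both points $\rho\ge T_i/4$. Since $a_0$ is large, \eqref{E305} gives $\delta(c_i(t),z)\le C/\sqrt t$. In particular, the points $c_i(a_0)$ stay in a compact set, and a subsequence of $c_i$ converges to the required lifted ray.
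\end{proof}

The hypothesis of Lemma~\ref{L304} is trivially true when $\hat E=E$. We use this case to verify it for every covering.

\begin{prop}\label{P305}
For every connected covering, the closed $\delta$-balls in $\hat\Sigma$ are compact, and $\hat Y$ is a geodesic space. In particular, $\hat Y$ is unbounded if the covering is infinite.
\end{prop}

\begin{proof}
We begin with a lower bound for $\delta$.

\textbf{Claim.} If $a$ is sufficiently large, $r(x)=r(x')=a$ and $d(x,x')=a/10$, then $\delta(x,x')\ge1/20$.

\emph{Proof of the Claim.} All error terms below are uniform in $x$ and $x'$ as $a\to\infty$. Apply Lemma~\ref{L304} and \eqref{E306} to $E$. They show that the image of $x$ in $E$ is joined, by a path of length $o(a)$, to the point with parameter $a$ on some ray from $p$. We lift this path and this ray, and do the same for $x'$. We obtain lifted rays $c_1,c_2$ with
\begin{align}\label{E308}
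d(x,c_1(a))+d(x',c_2(a))=o(a).
\end{align}

Put $\ell(t)=d(c_1(t),c_2(t))$ for $t\ge a$. Then $\ell(a)=a/10+o(a)$. Whenever $0<\ell(t)<t/8$, a shortest path $\sigma$ from $c_1(t)$ to $c_2(t)$ lies in the interior of $\hat E$. By \eqref{E303} and \eqref{E204}, the integral of $Rc(\dot\sigma,\dot\sigma)$ is at most $Ct^{3/4}$. Set
\begin{align*}
e(t)=\sum_{i=1}^2\Big|\dot c_i(t)-\frac2t\na f(c_i(t))\Big|.
\end{align*}
For almost every such $t$, the first variation formula gives
\begin{align*}
\ell'(t)\ge\frac2t\int_\sigma\Hess f(\dot\sigma,\dot\sigma)-e(t)\ge\frac{\ell(t)}t-Ct^{-1/4}-e(t).
\end{align*}
Thus $(\ell/t)'\ge-Ct^{-5/4}-e/t$ wherever $0<\ell/t<1/8$. Integrating and using \eqref{E206}, we find
\begin{align*}
\ell(t)/t\ge1/10-o(1)\qquad\text{for all }t\ge a.
\end{align*}
By \eqref{E301}, \eqref{E307} and \eqref{E308}, it follows that
\begin{align*}
\lambda^{-1}d(\Phi_\lambda x,\Phi_\lambda x')\ge a/10-o(a)\qquad\text{for all }\lambda\ge1.
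\end{align*}
Now keep $x,x'$ fixed and let $\lambda\to\infty$. By \eqref{E306}, the upper limit of the left-hand side is at most
\begin{align*}
D\big(\rho(x),\rho(x'),\delta(x,x')\big)\le a\,\delta(x,x')+o(a).
\end{align*}
This proves the Claim.

Fix $a$ as in the Claim. Given $y,y'\in\hat\Sigma$, choose $s$ and a curve from $y$ to $y'$ whose $\gamma_s$-length is at most $\delta(y,y')+1$. Regard it as a curve in $\{r=a\}$. Starting from $y$, mark successively the first point at $d$-distance $a/10$ from the previous mark. Since $d_{\gamma_s}\ge\delta$, each step uses at least $1/20$ of the $\gamma_s$-length. Hence
\begin{align*}
d\big((y,a),(y',a)\big)\le\frac a{10}\big(20\,\delta(y,y')+21\big).
\end{align*}
Therefore closed $\delta$-balls are compact. Finally, let $y_s$ be a midpoint of $y$ and $y'$ for $d_{\gamma_s}$. These points stay in a fixed $\delta$-ball, and any limit point as $s\to\infty$ is a midpoint for $\delta$. A proper metric space with midpoints is geodesic.
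\end{proof}

\section{Estimates of the Busemann functions}

We keep the notation of Section~3, and put $\LL=\Delta_f+\frac12$. Since $r\ge2n$ on $\hat E$, \eqref{E201} gives
\begin{align}\label{E401}
\LL f=\frac{n-f}2<0,\qquad \LL r=\frac nr-\frac{|\na r|^2}r\le\frac12.
\end{align}

\begin{prop}\label{P401}
For every $z\in\hat\Sigma$ there are a $1$-Lipschitz function $b$ on $\hat E$ and a number $r_1$ such that the following hold on
\begin{align*}
U_z=\{x\in\hat E\mid\delta(x,z)<2\pi/3,\ r(x)>r_1\}.
\end{align*}
\begin{itemize}
\item[(i).] $\LL b\ge0$ in the weak sense.
\item[(ii).] $|\na b|=1$ wherever $b$ is differentiable.
\item[(iii).] $r\cos\delta(\cdot,z)-o(r)\le b\le\rho\cos\delta(\cdot,z)$, where the error is uniform as $r\to\infty$.
\end{itemize}
\end{prop}

\begin{proof}
Let $c$ be the lifted ray given by Lemma~\ref{L304} and Proposition~\ref{P305}. Define
\begin{align*}
b_T(x)=r(c(T))-d(x,c(T)).
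\end{align*}
Since $r$ is $1$-Lipschitz, $b_T\le r$. Both $T-d(x,c(T))$ and $T-r(c(T))$ are nondecreasing in $T$, and the second is bounded. Hence $b_T$ converges locally uniformly to a $1$-Lipschitz function $b\le r$, and
\begin{align}\label{E402}
b(c(t))-r(c(t))\to0\qquad\text{as }t\to\infty.
\end{align}

\textbf{The lower bound.} The projection of $c$ to $\hat\Sigma$ and the set $\{\delta(\cdot,z)\le2\pi/3\}$ lie in a common compact set. Fix $\Lambda>1$, and let $x$ satisfy $\delta(x,z)\le2\pi/3$. With $r=r(x)$, \eqref{E306} and \eqref{E402} give
\begin{align*}
b(x)\ge b(c(\Lambda r))-d(x,c(\Lambda r))\ge r\big(\Lambda-D(1,\Lambda,\delta(x,z))\big)-o(r).
\end{align*}
As $\Lambda\to\infty$, $\Lambda-D(1,\Lambda,\theta)$ converges to $\cos\theta$ uniformly for $\theta\in[0,\pi]$. This proves the lower bound in (iii).

In particular, we can choose $r_1>6r_0$ such that $b\ge-\frac23r$ on $U_z$. If a shortest path from $x$ to $c(T)$ meets $\partial\hat E$, then $b_T(x)\le2r_0-r(x)$, which is strictly less than $-\frac23r(x)$ on $U_z$. Consequently, for $x$ in a compact subset of $U_z$ and $T$ large, every such path is a geodesic in the interior of $\hat E$.

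\textbf{The differential inequalities.} In this part of the proof, $x$ ranges over a compact subset of $U_z$, on which the constants may depend. Let $\sigma:[0,L]\to\hat E$ be a unit speed shortest path from $x$ to $c(T)$. Put
\begin{align*}
\varphi(s)=1-s/L,\qquad q(s)=Rc(\dot\sigma,\dot\sigma)\ge0.
\end{align*}
Since $(f\circ\sigma)''=\frac12-q$, Taylor's formula gives
\begin{align*}
\frac14\big(L+b_T(x)\big)^2=f(c(T))=f(x)+L\la\na f,\dot\sigma(0)\ra+\frac{L^2}4-L\int_0^L\varphi q\,ds.
\end{align*}
Therefore
\begin{align}\label{E403}
\la\na f,\dot\sigma(0)\ra=\frac12b_T(x)+\int_0^L\varphi q\,ds+O(L^{-1}).
\end{align}

Let $P_s$ be parallel transport along $\sigma$. For small $v\in T_x\hat E$, the curve $s\mapsto\exp_{\sigma(s)}(\varphi(s)P_sv)$ joins $\exp_xv$ to $c(T)$. Subtract its length from $r(c(T))$. This defines a smooth function $\underline b\le b_T$ near $x$, with equality at $x$. By the first and second variation formulas,
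\begin{align}\label{E404}
\na\underline b(x)=\dot\sigma(0),\qquad \Delta\underline b(x)=\int_0^L\varphi^2q\,ds-\frac{n-1}L.
\end{align}
Combining \eqref{E403} and \eqref{E404}, we obtain
\begin{align*}
\LL\underline b(x)=-\int_0^L\varphi(1-\varphi)q\,ds+O(L^{-1}).
\end{align*}
Along $\sigma$ we have $q\le R\le f\le CL^2$ and $\varphi(1-\varphi)\le\min\{s,L-s\}/L$. So \eqref{E205} gives
\begin{align*}
\LL\underline b(x)\ge-CL^{-1}\log L.
\end{align*}
Thus $\LL b_T\ge-o(1)$ locally uniformly in the barrier sense, and hence in the weak sense. Letting $T\to\infty$ proves (i). A limit of the paths $\sigma$ is a geodesic from $x$ along which $b$ increases at unit rate. This proves (ii).

Since $q\ge0$, \eqref{E403} and \eqref{E404} also give $\la\na f,\na\underline b\ra(x)\ge\frac12b_T(x)-o(1)$. We integrate this inequality along a bounded piece of a flow line and let $T\to\infty$. The result is that $\lambda^{-1}b(\Phi_\lambda x)$ is nondecreasing in $\lambda$ for $x\in U_z$. Since $b\le r$, we conclude that
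\begin{align}\label{E405}
b\le\rho\quad\text{on }U_z.
\end{align}

\textbf{The upper bound.} For large $T$ we have $c(T)\in U_z$. So \eqref{E402} and \eqref{E405} give $r(c(T))\le\rho(c(T))+o(1)$. By \eqref{E305}, for $x\in U_z$,
\begin{align*}
b(x)\le\lim_{T\to\infty}\Big(\rho(c(T))-D\big(\rho(x),\rho(c(T)),\delta(x,c(T))\big)\Big)=\rho(x)\cos\delta(x,z).
\end{align*}
This completes the proof of (iii).
\end{proof}

We can now prove the splitting theorem.

\begin{proof}[Proof of Theorem~\ref{T101}]
By Proposition~\ref{P305}, there are $z_-,z_0,z_+\in\hat\Sigma$ with
\begin{align*}
\delta(z_-,z_+)=\pi,\qquad \delta(z_0,z_\pm)=\pi/2.
\end{align*}
Let $b_-,b_0,b_+$ be the corresponding functions from Proposition~\ref{P401}. If $r_2$ is large, the conclusions of that proposition hold for all three functions on
\begin{align*}
U=\{x\in\hat E\mid\delta(x,z_0)<\pi/8,\ r(x)>r_2\}.
\end{align*}
The set $U$ is connected. Indeed, if $\delta(y,z_0)<\pi/8$, then for large $s$ there is a curve from $z_0$ to $y$ of $\gamma_s$-length less than $\pi/8$, and $\delta(\cdot,z_0)<\pi/8$ along it.

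Put $\beta=-(b_++b_-)$ and $\theta_\pm=\delta(\cdot,z_\pm)$. On $U$ we have $\theta_\pm<\pi$ and $\theta_++\theta_-\ge\pi$. Hence
\begin{align}\label{E406}
\beta\ge-\rho(\cos\theta_++\cos\theta_-)\ge0,\qquad \LL\beta\le0.
\end{align}
On the flow line through $z_0$, the lower bound in Proposition~\ref{P401}(iii) gives
\begin{align}\label{E407}
\beta(z_0,r)=o(r).
\end{align}

\textbf{Claim.} $\beta\equiv0$ on $U$.

\emph{Proof of the Claim.} Suppose not. Since $\Delta_f\beta\le0$, the strong maximum principle \cite[Theorem 8.19]{GT01} shows that $\beta>0$ on $U$. Put
\begin{align*}
\kappa=\cos(\pi/32),\qquad w=b_0-\kappa r+1.
\end{align*}
By \eqref{E401}, $\LL w\ge(1-\kappa)/2>0$. For large $r_3>r_2$, consider the closed set
\begin{align*}
W=\{x\in\hat E\mid\delta(x,z_0)\le\pi/16,\ r(x)\ge r_3\}.
\end{align*}
On the part of $\partial W$ where $\delta(\cdot,z_0)=\pi/16$, we have
\begin{align*}
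w\le\big(\cos(\pi/16)-\kappa\big)r+1<0.
\end{align*}
The part of $\partial W$ where $r=r_3$ is compact, by Proposition~\ref{P305}. So there is $\ep>0$ such that $\ep w\le\beta$ on $\partial W$.

The function $v=(\ep w-\beta)/f$ satisfies, in the weak sense,
\begin{align*}
\Delta_fv+2\la\na\log f,\na v\ra\ge-\frac{\LL f}f\,v.
\end{align*}
By \eqref{E401}, the right-hand side is positive where $v>0$. Thus $v$ has no positive interior maximum. Moreover, $v\le0$ on $\partial W$, and $v\le\ep(r+1)/f\to0$ at infinity. It follows that $\beta\ge\ep w$ on $W$. In particular,
\begin{align*}
\beta(z_0,r)\ge\ep(1-\kappa)r-o(r),
\end{align*}
which contradicts \eqref{E407}. The Claim is proved.

On $U$, both $b_+$ and $-b_+=b_-$ are now subsolutions. Hence $\LL b_+=0$, the function $b_+$ is smooth, and $|\na b_+|=1$. The Bochner formula and \eqref{E101} give
\begin{align*}
0=\frac12\Delta_f|\na b_+|^2=|\Hess b_+|^2+\la\na\LL b_+,\na b_+\ra=|\Hess b_+|^2.
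\end{align*}
Since $\hat E\to E$ is a local isometry, an open subset of $M$ carries a parallel unit vector field. The theorem follows from Lemma~\ref{L203}.
\end{proof}

\section{Proof of the main theorem}

Theorem~\ref{T101} produces one Euclidean factor. The next result gives a condition under which the remaining factor is closed.

\begin{prop}\label{P501}
Let $E$ be an end on which $Rc\ge0$, and let $\hat Y$ be the link of its universal cover. Suppose that every point of $\hat Y$ is at distance at least $\pi$ from some other point. Then $\tilde M=N\times\R^j$, where $N$ is closed and $j\ge2$.
\end{prop}

\begin{proof}
Write $\tilde M=N\times\R^j$ with $j$ maximal. By Theorem~\ref{T101}, $j\ge1$. Let $\tilde E\subset\tilde M$ be a component of the preimage of $E$. It is a component of a superlevel set of $f_N+|z|^2/4$, so it contains $N\times\{z\}$ for some $z\in\R^j$. Hence $Rc\ge0$ on all of $N$.

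Suppose that $N$ is noncompact. Since it has no Euclidean factor, it has only one end by \cite{CG71}. By Theorem~\ref{T101}, the link $Y_N$ of this end satisfies
\begin{align}\label{E501}
\diam Y_N<\pi.
\end{align}
The shrinker $M'=N\times\R^{j-1}$ is simply connected and has one end. By Proposition~\ref{P302} with $\Omega=M'$, its potential $f'$ has no critical points outside a compact set. So, for large $t$, the set $K=\{f'\le t\}$ is a deformation retract of $M'$ and has connected boundary. The level set $\{f=t\}$ in $\tilde M=M'\times\R$ is the double of $K$. It is connected, and it is simply connected by van Kampen's theorem.

Thus $\tilde E$ is the only end of $\tilde M$, and it is the universal cover of $E$. Its intrinsic distance differs from the distance of $\tilde M$ by a bounded amount. Taking blow-downs, we obtain a pointed isometry
\begin{align*}
C(\hat Y)\cong C(Y_N)\times\R^j.
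\end{align*}
Fix $y\in Y_N$. By hypothesis, there is a point at distance $1$ from the vertex and at distance $2$ from $(y,0)$. Such a point has the form $(ay',v)$, with $y'\in Y_N$ and $a^2+|v|^2=1$. However, by \eqref{E501}, its squared distance from $(y,0)$ is
\begin{align*}
2-2a\cos d_{Y_N}(y,y')<4.
\end{align*}
This contradiction shows that $N$ is closed. If $j=1$, then $\tilde E$ is simply connected and its link is a point, contrary to the hypothesis. Hence $j\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T100}]
Let $\hat E=\hat\Sigma\times[r_0,\infty)$ be the universal cover of $E$. Since $\pi_1(M)$ is finite, it suffices to identify $\tilde M$.

\medskip
\textit{Case (a).} The blow-down of $E$ is $C(Y)$, and $Y$ is a length space. Hence $Y$ is a circle or a spherical space form, and its universal cover $\tilde Y$ is $\R$ or the unit sphere $S^{d-1}$. The continuous map $\hat\Sigma\to\Sigma\to Y$ lifts to a map $P:\hat\Sigma\to\tilde Y$. For every $s$, the map $P$ does not increase $\gamma_s$-lengths. So it is $1$-Lipschitz for the pseudometric $\delta$ of $\hat\Sigma$.

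We claim that $P$ is onto. Fix $\ep>0$ smaller than the injectivity radius of $Y$. Let $y\in\hat\Sigma$, and let $\xi\in\tilde Y$ lie in the open $\ep$-ball around $P(y)$. By the definition of $Y$, for large $s$ there is a curve in $\Sigma$ of $\gamma_s$-length less than $\ep$ which starts at the image of $y$ and ends over the image of $\xi$ in $Y$. Lift this curve to $\hat\Sigma$, starting at $y$, and call its endpoint $y'$. The points $P(y')$ and $\xi$ have the same image in $Y$, and both lie in the $\ep$-ball around $P(y)$. So they coincide. The image of $P$ therefore contains its own $\ep$-neighborhood, which proves the claim.

Consequently, every point of $\hat Y$ is at distance at least $\pi$ from another point. By Proposition~\ref{P501}, $\tilde M=N\times\R^j$ with $N$ closed. The blow-down of $E$ is then a finite quotient of $\R^j$, and so $j=d$.

\medskip
\textit{Case (b).} By Proposition~\ref{P305}, $\hat Y$ is unbounded. Proposition~\ref{P501} gives $\tilde M=N\times\R^j$, with $N$ closed and simply connected and $j\ge2$. A finite cover of $E$ is homotopy equivalent to $N\times S^{j-1}$. Since $\pi_1(E)$ is infinite, $j=2$.

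\medskip
\textit{Case (c).} We show that (b) holds. Otherwise $\hat\Sigma$ is closed and simply connected. Since $\hat E$ is then a finite cover of $E$, it also satisfies the convergence hypothesis in (c).

Let $\Sigma_i=\{r=i\}\subset\hat E$, with the induced metric, and choose any $x_i\in\Sigma_i$. We pass to a subsequence along which $(\hat E,g,x_i)$ converges. We have $|\na r|\to1$ and
\begin{align*}
r\Hess r=g-2Rc-dr\otimes dr.
\end{align*}
So $r-i$ converges smoothly to a function with parallel unit gradient. The limit therefore splits as $X\times\R$, and $(\Sigma_i,x_i)$ converges smoothly to $X$. The universal cover of $X$ is the product of a closed manifold and $\R$.

If $X$ were compact, it would be diffeomorphic to $\hat\Sigma$ and have infinite fundamental group. So $X$ is noncompact, and its fundamental group acts on the factor $\R$ either trivially or through a single reflection. Accordingly, for some closed connected $N'$,
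\begin{align*}
X=N'\times\R\qquad\text{or}\qquad X=(N'\times\R)/\mathbb Z_2,
\end{align*}
where $\mathbb Z_2$ reverses the coordinate $z\in\R$.

In the second case, $\{|z|<2\}\subset X$ has a connected double cover which is trivial over $\{1<|z|<2\}$. We transplant it to $\Sigma_i$ and extend it trivially over the rest of $\Sigma_i$. This gives a connected double cover of $\hat\Sigma$, which is impossible. Hence $X=N'\times\R$, whatever the choice of $x_i$.

Now choose $x_i,y_i\in\Sigma_i$ realizing the diameter of $\Sigma_i$. This diameter tends to infinity, because $X$ is noncompact. The copy of $N'\times\{0\}$ through $x_i$ separates $\Sigma_i$, since $\Sigma_i$ is simply connected. Take $x_i'$ on the side opposite to $y_i$, corresponding to $|z|=\diam N'+1$. Every path from $y_i$ to $x_i'$ crosses this hypersurface. Therefore
\begin{align*}
d_{\Sigma_i}(y_i,x_i')\ge d_{\Sigma_i}(y_i,x_i)+1-o(1),
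\end{align*}
a contradiction. So $\pi_1(E)$ is infinite, and Case (b) applies.
\end{proof}

For the four-dimensional application we use the following results of Munteanu--Wang.

\begin{thm}[\cite{MW15,MW19}]\label{T502}
A four-dimensional Ricci shrinker with bounded scalar curvature has bounded curvature. Suppose in addition that $R$ has a positive lower bound on an end $E$. Then either $E$ is smoothly asymptotic to a round cylinder $(S^3/\Gamma)\times\R$, or the shrinker converges smoothly to $S^2\times\R^2$ or a $\mathbb Z_2$-quotient of it along every flow line of $\na f$ in $E$.
\end{thm}

\begin{proof}[Proof of Corollary~\ref{C102}]
The only closed simply connected two-dimensional shrinker is the round $S^2$. By Theorem~\ref{T100}(b), the cross section $\Sigma$ of each end is thus a closed $3$-manifold with finite fundamental group. It is a spherical space form by Perelman's elliptization theorem \cite{MT07}. This proves (i).

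For (ii), assume that $M$ is not flat. Then $R>0$, and $R$ is nondecreasing along the flow lines in each end $E$. So Theorem~\ref{T502} applies, and we must exclude its second alternative. In that alternative, $R$ increases to $1$ along every flow line. By Dini's theorem, $R\to1$ uniformly at infinity in $E$.

Let $x_i\to\infty$ in $E$. For $t\le0$, put $\tau=1-t$ and
\begin{align*}
g(t)=\tau\,\Phi_{\tau^{-1/2}}^*g,\qquad F(t)=\tau\,f\circ\Phi_{\tau^{-1/2}}.
\end{align*}
Then $g(t)$ is a Ricci flow with bounded curvature, and it is noncollapsed by \cite[Theorem 22]{LW20}. So a subsequence of $(M,g(t),x_i)$ converges to a complete ancient flow, whose scalar curvature is identically $1/\tau$. With respect to $g(t)$ we have
\begin{align*}
\partial_tF=-\tau R,\qquad |\na F|^2=F-\tau^2R,\qquad \Hess F=\tfrac12g(t)-\tau Rc.
\end{align*}
Hence $2\sqrt F-r(x_i)$ converges to a time-independent function with parallel unit gradient. The limit flow is therefore a product $X^3(t)\times\R$.

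By \cite{Ch09}, $X(t)$ has nonnegative sectional curvature, so its Ricci eigenvalues lie in $[0,R/2]$. The evolution equation of $R$ gives $|Rc|^2=R^2/2$. The eigenvalues are thus $0,R/2,R/2$. By Hamilton's strong maximum principle \cite{Ha86}, the universal cover of $X$ is $S^2\times\R$. So $E$ satisfies hypothesis (c) of Theorem~\ref{T100}, and $M$ is a finite quotient of $S^2\times\R^2$, contrary to our assumption.

The last assertion of (ii) holds because the round cylinder has $R=3/2$.
\end{proof}

\section{Further discussion}

Let $M$ be a simply connected noncompact shrinker with $Rc\ge0$ which does not split off a line. Our results show that its unique end has finite fundamental group, and that the link of the universal cover of this end has diameter less than $\pi$. We have not shown that such an $M$ cannot exist.

The method stops exactly at the angle $\pi$. If two directions are closer than $\pi$, the sum of their Busemann functions is positive in between, and the first inequality in \eqref{E406} fails. The simplest remaining case is that in which the link is a point. By Corollary~\ref{C102} and \cite{CG71}, it is the only case left for four-dimensional shrinkers with $Rc\ge0$ and bounded scalar curvature.

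\begin{ques}
Is there a noncompact Ricci shrinker with positive Ricci curvature whose end is asymptotic to $(S^{n-1}/\Gamma)\times\R$?
\end{ques}

\end{document}
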